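\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Acrys}{A_{\mathrm{crys}}}
\newcommand{\okey}{\mathcal{O}_K}
\newcommand{\Cb}{C^{\flat}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\SGm}{\mathfrak{M}}
\newcommand{\SGn}{\mathfrak{N}}
\newcommand{\up}{\underline{p}}
\newcommand{\uz}{\underline{\zeta}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
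\newcommand{\bQ}{\mathbb{Q}}

\begin{document}

\title[On upper ramification subgroups]{On upper ramification subgroups and the ramification correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a finite flat commutative group scheme of $p$-power order over a complete valuation ring of height one and mixed characteristic $(0,p)$. We compute both ramification filtrations of $\cG$ from its Breuil-Kisin (or Breuil-Kisin-Fargues) module. For the upper filtration, this removes from a theorem of Hattori the assumption that $p$ kills $\cG$. As an application, we attach to $\cG$ a finite flat group scheme in characteristic $p$ with the same lower filtration. The upper filtrations also agree if $p$ kills the module of invariant differentials of $\cG$, and we show that this bound on the annihilator is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

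Fix a prime $p$, which may be $2$, and a perfect field $k$ of characteristic $p$. Let $K$ be a totally ramified extension of $W(k)[1/p]$ of degree $e$, with integer ring $\okey$ and uniformizer $\pi$. Write $C$ for the completion of an algebraic closure of $K$, $\cO$ for its integer ring and $v$ for its valuation, with $v(p)=1$. Let $R=\varprojlim_{x\mapsto x^p}\cO/p\cO$ be the tilt of $\cO$, with fraction field $\Cb$ and valuation $v(a)=v(a^\sharp)$. Put $A=W(R)$ and denote its Frobenius by $\varphi$. We choose elements $\up^i\in R$, multiplicative in $i\in\bQ_{\geq 0}$, such that $\up=\up^1$ satisfies $\up^\sharp=p$, and we put $p^i=(\up^i)^\sharp$. A compatible system $\underline{\pi}\in R$ of $p$-power roots of $\pi$ generates an extension $K_\infty/K$, and $u\mapsto[\underline{\pi}]$ makes $A$ an algebra over $\SG=W(k)[[u]]$.

All finite flat group schemes below are commutative and of $p$-power order. Let $\cG$ be one over $\okey$, let $\omega_\cG$ be its module of invariant differentials and put $T=\cG(\cO)$. The group $T$ has two filtrations, indexed by positive rational numbers $i$ and $j$. The lower ramification subgroup $\cG_i$ is the kernel of $T\to\cG(\cO/p^i\cO)$. For the upper one, embed $\cG$ in an affine space $\mathbb{A}^r$ and form its $j$-th tubular neighborhood, the affinoid
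\[
\{x\in\cO^r\mid x\bmod p^j\ \text{lies in}\ \cG(\cO/p^j\cO)\}.
\]
The upper ramification subgroup $\cG^j$ consists of the elements of $T$ on the connected component of zero. It does not depend on the embedding (\cite{AS}, \cite[Section 2]{AM}). The same definitions apply to generically etale finite flat group schemes over $R$, with $\up^i$ in place of $p^i$.

By the Breuil-Kisin classification (\cite{Ki}, and \cite{Kim}, \cite{Lau_2}, \cite{Liu} for $p=2$), the group scheme $\cG$ corresponds to a $\varphi$-module $\SGm=\SGm^*(\cG)$ over $\SG$. For a perfect $\bF_p$-algebra $B$, put $\CW(B)=W(B)[1/p]/W(B)$. Then there is a $G_{K_\infty}$-equivariant identification
\[
T=\Hom_{\SG,\varphi}(\SGm,\CW(R)).
\]
When $p$ kills $\cG$, the module $\SGm$ also defines a finite flat group scheme $\cH(\SGm)$ over $k[[u]]$, and Hattori proved that $\cG$ and $\cH(\SGm)$ have the same lower and upper ramification subgroups (\cite{Ha_corr} for $p\geq 3$, \cite[Theorem 1.1]{Ha_low} for all $p$). For general $\cG$ he described the lower ramification subgroups by ideals of $W_n(R)$ defined through divided power envelopes (\cite[Theorem 3.2]{Ha_low}). His result on upper ramification subgroups is deduced from the lower one by the duality theorem of Tian and Fargues (\cite[Theorem 1.6]{Ti}, \cite[Proposition 6]{Fa}), which concerns groups killed by $p$. This route is not available in general: already for order $p^2$, the lower filtration of the Cartier dual $\cG^\vee$ does not determine the upper filtration of $\cG$ (Remark \ref{nodual}).

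Our main theorem describes both filtrations with no restriction on the exponent. Every $b\in\CW(\Cb)$ is uniquely a finite sum $\sum_{l\geq1}p^{-l}[b_l]$ with $b_l\in\Cb$. We put
\[
v(b)=\min_l v(b_l),
\]
and define $v$ of a subset of $\CW(\Cb)$ as the infimum. The module $L=\Hom_\SG(\SGm,\CW(R))$ of all linear maps is naturally an $A$-submodule of $T\otimes_{\bZ_p}W(\Cb)$. Hence a character $\psi:T\to\bQ_p/\bZ_p$ extends by linearity to a map $\psi:L\to\CW(\Cb)$.

\begin{thm}\label{main}
Let $\cG$ be any finite flat group scheme over $\okey$, and let $i$ and $j$ be positive rational numbers.
\begin{enumerate}
\item\label{main-low} An element $g\in T$ belongs to $\cG_i$ if and only if $v(g(\SGm))\geq i$.
\item\label{main-up} A character $\psi:T\to\bQ_p/\bZ_p$ vanishes on $\cG^j$ if and only if $v(\psi(L))>-j/p$.
\end{enumerate}
\end{thm}

The essential new assertion is (\ref{main-up}). Assertion (\ref{main-low}) says that the ideals of \cite[Theorem 3.2]{Ha_low} can be replaced by the principal ideals $[\up^i]W_n(R)$. We prove both over the integer ring of an arbitrary complete algebraically closed extension of $\bQ_p$, with Breuil-Kisin-Fargues modules in place of $\SGm$ (Theorems \ref{lower} and \ref{upper}). By base change, this covers imperfect residue fields and non-discrete valuations.

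We apply Theorem \ref{main} to extend the ramification correspondence in two ways. First, $\cG^j$ is always computed by a tubular neighborhood in characteristic $p$, provided that the Witt coordinates are suitably weighted. Suppose that $p^n$ kills $\cG$, and choose generators $m_1,\ldots,m_r$ of $\SGm$. The $p^n$-torsion subgroup $\CW_n(R)$ of $\CW(R)$ is a closed polydisc of dimension $n$ over $\Cb$. Let $X^j\subseteq\CW_n(R)^r$ be the affinoid subgroup of those $(x_1,\ldots,x_r)$ for which $m_q\mapsto x_q$ defines an $\SG$-linear map
\[
\SGm\to\CW(R)/[\up^j]\CW(R)
\]
commuting with $\varphi$. For $n=1$ this is the $j$-th tubular neighborhood of $\cH(\SGm)$.

\begin{thm}\label{tube}
For any $\cG$ and any positive rational number $j$, the inclusion $T\subseteq X^j$ induces an isomorphism $T/\cG^j\simeq\pi_0(X^j)$.
\end{thm}

In particular, the $G_{K_\infty}$-module $T/\cG^j$ is determined by the $\varphi$-module $\SGm/u^b\SGm$ for any integer $b\geq ej$. Second, one may ask for an actual finite flat group scheme in characteristic $p$ with the same ramification as $\cG$.

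\begin{thm}\label{corr}
There is a functor $\cG\mapsto\cH$ from finite flat group schemes over $\okey$ to generically etale finite flat group schemes over the perfect closure $k[[u]]^\perf$, with a natural $G_{K_\infty}$-equivariant identification $T=\cH(R)$, which has the following properties.
\begin{enumerate}
\item\label{corr-low} We have $\cH_i=\cG_i$ for every $i>0$.
\item\label{corr-up} We have $\cH^j\subseteq\cG^j$ for every $j>0$, with equality if $p\,\omega_\cG=0$.
\end{enumerate}
If $p$ kills $\cG$, then $\cH$ is the base change of $\cH(\SGm)$.
\end{thm}

The condition $p\,\omega_\cG=0$ holds for groups killed by $p$, but it puts no bound on the exponent. For example, it holds for the quotient of a truncated Barsotti-Tate group of level $n\geq 2$ and Hodge height less than $(p-1)/(p^n-1)$ by its canonical subgroup, since this quotient has degree less than one (\cite[Theorem 1.1]{Ha_can}). The next theorem shows that the condition cannot be relaxed to $p^\delta\omega_\cG=0$ for any $\delta>1$, however $\cH$ is constructed.

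\begin{thm}\label{sharp}
For every rational number $\delta$ with $1<\delta<2$, there exist a field $K$ as above and a finite flat group scheme $\cG$ of order $p^2$ over $\okey$, with $\omega_\cG\otimes\cO\simeq\cO/p^\delta\cO$, which has the following property. If $\cH$ is a generically etale finite flat group scheme over a complete valuation ring of height one and characteristic $p$, with any normalization of the valuation, then no isomorphism between the groups of geometric generic points of $\cG$ and $\cH$ preserves both ramification filtrations.
\end{thm}

The proof of Theorem \ref{main} (\ref{main-up}) goes as follows. As in \cite{AM}, we view the tubular neighborhood of $\cG$ as the inverse image of a polydisc by an isogeny. A character of $T$ then gives the Kummer covering of a character of a formal group. Along the curves supplied by the theory of displays, the latter character is an Artin-Hasse exponential. The convergence of its $p^n$-th root is a divisibility condition in $W(\cO)$, which we transport to $A$ by a lemma of Bhatt, Morrow and Scholze.

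\section{Breuil-Kisin-Fargues modules}\label{BKF}

In this section, we recall the classification of Barsotti-Tate groups over $\cO$ and define the modules $L$ and $M$ used throughout the paper. From now on $C$ is any complete algebraically closed extension of $\bQ_p$ with a valuation of height one, unless $K$ is mentioned.

Fix a compatible system $\uz=(1,\zeta_p,\zeta_{p^2},\ldots)$ of primitive $p$-power roots of unity. We regard it both as an element of $R$ and as a basis of $\bZ_p(1)$. Put $\mu=[\uz]-1$, which is a unit of $W(\Cb)$, and $\xi=p-[\up]$, which generates the kernel of $\theta:A\to\cO$. Let
\[
\theta_\infty:A\to W(\cO)
\]
be the ring homomorphism with ghost components $\theta,\theta\varphi,\theta\varphi^2,\ldots$. It sends $[a]$ to $[a^\sharp]$. Since the kernel of $W(\cO)\to\cO$ has divided powers, $\theta_\infty$ extends to a morphism $\Acrys\to W(\cO)$ of divided power thickenings of $\cO$.

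\begin{lem}[{\cite[Lemma 3.23]{BMS}}]\label{theta}
The kernel of $\theta_\infty:A\to W(\cO)$ is $\mu A$. Its cokernel is killed by $[a]$ for every $a\in R$ with $v(a)>0$.
\end{lem}

For a Barsotti-Tate group $\Gamma$, let $\bD(\Gamma)$ be its covariant Dieudonn\'e crystal, the linear dual of the crystal of \cite{BBM}. We use the following form of the classification over $\cO$, due to Fargues and Scholze-Weinstein (\cite[Theorems 14.4.1 and 17.5.2]{SW_B}; see also \cite{Lau_perf} for $p\geq3$, \cite[Section 4.3]{ALB}, and \cite[Lemma 4.26]{BMS} for the equality after inverting $\mu$).

\begin{thm}\label{class}
To each Barsotti-Tate group $\Gamma$ over $\cO$ is attached, functorially, a finite free $A$-submodule $N(\Gamma)$ of $T_p(\Gamma)\otimes W(\Cb)$ containing $T_p(\Gamma)$ such that
\[
N(\Gamma)[1/\mu]=T_p(\Gamma)\otimes A[1/\mu],\quad
N(\Gamma)\subseteq\varphi(N(\Gamma))\subseteq\varphi(\xi)^{-1}N(\Gamma).
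\]
We have $N(\bQ_p/\bZ_p)=A$ and $N(\mu_{p^\infty})=\bZ_p(1)\otimes\mu^{-1}A$. There is a natural isomorphism
\[
\Acrys\otimes_AN(\Gamma)\simeq\bD(\Gamma)(\Acrys\to\cO),
\]
which sends $h\in T_p(\Gamma)=\Hom(\bQ_p/\bZ_p,\Gamma)$ to $\bD(h)(1)$.
\end{thm}

Put $L(\Gamma)=\varphi^{-1}(N(\Gamma))$. By Cartier duality, every linear map $T_p(\Gamma)\to\bZ_p(1)$ comes from a unique homomorphism $\Gamma\to\mu_{p^\infty}$. Functoriality therefore gives $\mu N(\Gamma)\subseteq T_p(\Gamma)\otimes A$.

\begin{lem}\label{Lie}
There is a natural isomorphism $N(\Gamma)/L(\Gamma)\simeq\Lie(\Gamma)$.
\end{lem}
\begin{proof}
Write $N=N(\Gamma)$ and $L=L(\Gamma)$, so that $\xi N\subseteq L\subseteq N$. If $x\in N$ and $px\in L$, then also $[\up]x\in L$. Since $L$ is free and $p,[\up]$ is a regular sequence, this forces $x\in L$. Thus $L/\xi N$ is a saturated $\cO$-submodule of $N/\xi N=\bD(\Gamma)(\cO)$. We have
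\[
\varphi^{-1}(\mu)L\subseteq T_p(\Gamma)\otimes A\subseteq L,\quad \theta(\varphi^{-1}(\mu))=\zeta_p-1\neq0,
\]
so $L/\xi N$ is the saturation of the span of $T_p(\Gamma)$. The map $h\mapsto\bD(h)(1)$ takes values in the Hodge filtration $\omega_{\Gamma^\vee}$ and is the Hodge-Tate map. By the Hodge-Tate sequence its image spans $\omega_{\Gamma^\vee}\otimes C$. Hence $L/\xi N=\omega_{\Gamma^\vee}$, and the quotient is $\Lie(\Gamma)$.
\end{proof}

Let $\cG$ be a finite flat group scheme over $\cO$ killed by $p^n$ and put $T=\cG(\cO)$. By a theorem of Raynaud (\cite[Th\'eor\`eme 3.1.1]{BBM}), there is an exact sequence
\begin{equation}\label{res}
0\to\cG\to\Gamma_1\overset{f}{\to}\Gamma_2\to0
\end{equation}
with Barsotti-Tate groups $\Gamma_1$ and $\Gamma_2$. Put $T_q=T_p(\Gamma_q)$ and $L_q=L(\Gamma_q)$. Through $f$, we have $T_1\subseteq T_2\subseteq p^{-n}T_1$, $T=T_2/T_1$ and $L_1\subseteq L_2\subseteq p^{-n}L_1$. Since $W_n(R)\to W_n(\Cb)$ is injective, we obtain a submodule
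\[
L=L(\cG)=L_2/L_1\subseteq T\otimes W(\Cb).
\]
It is independent of (\ref{res}) and functorial in $\cG$. Indeed, given $\cG\to\cG'$ and a resolution $\Gamma'_1\to\Gamma'_2$ of $\cG'$, put $\Gamma''=(\Gamma_1\times\Gamma'_1)/\cG$. This group maps to $\Gamma'_2$, and it is an extension of $\Gamma_2$ by $\Gamma'_1$. The map $L(\Gamma'')\to L_2$ is surjective by the exactness of $\bD$ and Nakayama's lemma, so $L(\cG)$ is carried into $L(\cG')$.

The $W(\Cb)$-modules $T\otimes W(\Cb)$ and $\Hom(T,\CW(\Cb))$ are in perfect duality with values in $\CW(\Cb)$. We write the pairing as $x(m)$ or $m(x)$; it satisfies $\varphi(x(m))=(\varphi x)(\varphi m)$. Put
\[
M=M(\cG)=\Hom_A(L,\CW(R))=L_1^*/L_2^*,
\]
where $L_q^*=\Hom_A(L_q,A)$. This is a finitely presented $A$-module, and the same formula shows $L=\Hom_A(M,\CW(R))$. In other words,
\begin{equation}\label{dual}
M=\{m\mid v(m(L))\geq0\},\quad L=\{x\mid v(x(M))\geq0\}.
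\end{equation}
The corresponding inclusions for $\Gamma_2$ and duality give
\begin{equation}\label{incl}
\begin{gathered}
\varphi^{-1}(\mu)L\subseteq T\otimes A\subseteq L,\\
\xi\varphi(L)\subseteq L\subseteq\varphi(L),\quad \xi M\subseteq\varphi(M)\subseteq M.
\end{gathered}
\end{equation}

For nonzero $c\in\Cb$, the inequality $v(b)\geq v(c)$ means $b\in[c]\CW(R)$. Thus $v$ is ultrametric on $\CW(\Cb)$, and its infimum on a finitely generated $A$-submodule is attained at one of the generators. We also have $v(\varphi(b))=pv(b)$.

\begin{lem}\label{omega}
We have $p\,\omega_\cG=0$ if and only if $pM\subseteq\varphi(M)$.
\end{lem}
\begin{proof}
By Lemma \ref{Lie}, $\varphi(L)/L$ is the cokernel of $\Lie(f)$, while $\omega_\cG$ is the cokernel of its transpose. So $p\,\omega_\cG=0$ if and only if $p\varphi(L)\subseteq L$. Now apply (\ref{dual}).
\end{proof}

\begin{lem}\label{Kisin}
Let $K$ and $C$ be as in Section \ref{intro}, and suppose that $\cG$ is defined over $\okey$, with Breuil-Kisin module $\SGm$. Then $L=\Hom_\SG(\SGm,\CW(R))$ and $M=A\otimes_\SG\SGm$, compatibly with $\varphi$ and with the inclusion of $T$.
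\end{lem}
\begin{proof}
First note that $\Acrys\cap A[1/\mu]=A$ inside $B_{\mathrm{dR}}$. Indeed, $\theta_\infty$ kills $\mu\Acrys$, so that $A\cap\mu\Acrys=\mu A$ by Lemma \ref{theta}.

Let $\Gamma$ be a Barsotti-Tate group over $\okey$ with Breuil-Kisin module $\SGn$. We have $\Hom_\SG(\SGn,W(\Cb))=T_p(\Gamma)\otimes W(\Cb)$. In this module, put
\[
N'=\varphi(\Hom_\SG(\SGn,A))=\Hom_\SG(\SG\otimes_{\varphi,\SG}\SGn,A).
\]
Then $N'[1/\mu]=T_p(\Gamma)\otimes A[1/\mu]$ by \cite[Lemma 4.26]{BMS}. By \cite[Theorem 2.1 and Lemma 2.2]{Ha_low}, there is an isomorphism $\Acrys\otimes_AN'\simeq\bD(\Gamma)(\Acrys\to\cO)$ sending each $h\in T_p(\Gamma)$ to $\bD(h)(1)$. It follows that the matrix relating bases of $N'$ and $N(\Gamma)$, as well as its inverse, has entries in $\Acrys\cap A[1/\mu]$. Hence $N'=N(\Gamma)$, that is, $L(\Gamma)=\Hom_\SG(\SGn,A)$.

Now take (\ref{res}) over $\okey$. It gives an exact sequence $0\to\SGn_2\to\SGn_1\to\SGm\to0$, from which the identification of $T$ with $\Hom_{\SG,\varphi}(\SGm,\CW(R))$ is defined. The lemma follows by passing to cokernels.
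\end{proof}

\section{Lower ramification subgroups}

We keep the notation of Section \ref{BKF}. For $g\in T$, put $v(g)=v(g(M))\geq0$.

\begin{lem}\label{vp}
If $g\neq0$, then $v(g)\leq1/(p-1)$. For any $g$, we have $v(pg)\geq pv(g)$. Consequently, if $m\in M$ and $g(m)=\sum_lp^{-l}[b_l]$, then $v(b_l)\geq p^{l-1}v(g)$.
\end{lem}
\begin{proof}
Let $g\neq0$ and take a character $\psi$ with $\psi(g)\neq0$. By (\ref{dual}) and (\ref{incl}), $\varphi^{-1}(\mu)\psi$ lies in $M$. The leading coefficient of its value at $g$ has valuation $v(\uz^{1/p}-1)=1/(p-1)$, which gives the first assertion. The inclusion $\xi M\subseteq\varphi(M)$ yields $pg(M)\subseteq\varphi(g(M))+[\up]g(M)$. Hence
\[
v(pg)\geq\min\{pv(g),1+v(g)\}=pv(g).
\]
Finally, $b_l$ is the coefficient of $p^{-1}$ in $(p^{l-1}g)(m)$.
\end{proof}

The proof of the next theorem follows the strategy of \cite[Theorem 3.2]{Ha_low}, which is to evaluate the Dieudonn\'e crystal on the universal thickening of $\cO/p^i\cO$. Lemma \ref{vp} takes the place of the explicit computation in the divided power envelope made there.

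\begin{thm}\label{lower}
For any finite flat group scheme $\cG$ over $\cO$ and any positive rational number $i$, we have $\cG_i=\{g\in T\mid v(g)\geq i\}$.
\end{thm}
\begin{proof}
Suppose $i>1$. Then $(\mu_{p^n})_i=0$, so every homomorphism $\cG\to\mu_{p^n}$ kills $\cG_i$, and $\cG_i=0$. The right-hand side vanishes by Lemma \ref{vp}.

Suppose $i\leq1$. The embedding $\cG\to\Gamma_1[p^n]$ induces the surjection $L_1^*/p^nL_1^*\to M$, so it does not change $v(g)$. Thus we may assume $\cG=\Gamma[p^n]$ for a Barsotti-Tate group $\Gamma$. Lift $g$ to $h\in T_p(\Gamma)$, and let $y_q\in A$ be the coordinates of $h$ in a basis of $L(\Gamma)$. Then $g(M)$ is generated by the classes of the $p^{-n}y_q$. Since $\varphi(h)=h$, the $\varphi(y_q)$ are the coordinates of $h$ in a basis of $N(\Gamma)$.

Put $a=\up^i$, so that $\cO/p^i\cO=R/aR$. Let $B$ be the $p$-adically completed divided power envelope of $A\to R/aR$. It is $p$-torsion free, as $p,[a]$ is a regular sequence. We have $g\in\cG_i$ if and only if the reduction of $h:\bQ_p/\bZ_p\to\Gamma$ to $R/aR$ is divisible by $p^n$. Over the quotient of a perfect ring by a regular ideal, the Dieudonn\'e module functor on Barsotti-Tate groups is fully faithful (\cite[Theorem A]{SW}). Together with Theorem \ref{class}, this gives
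\[
g\in\cG_i\iff\varphi(y_q)\in p^nB\ \text{for all}\ q.
\]

The ring $A/[a^p]A$ is $p$-torsion free and its ideal $(p,[a])$ has divided powers. So there is an $A$-algebra homomorphism $B\to A/(p^n,[a^p])$. If $\varphi(y_q)\in p^nB$ for all $q$, we deduce $y_q\in(p^n,[a])$, and thus $v(g)\geq i$.

Conversely, assume $v(g)\geq i$ and write $y_q\equiv\sum_{l=1}^np^{n-l}[b_l]\bmod p^nA$. Lemma \ref{vp} gives $v(b_l)\geq p^{l-1}i\geq li$. Since $[a^p]\in pB$, we have $\varphi([b_l])\in p^lB$, and therefore $\varphi(y_q)\in p^nB$.
\end{proof}

\section{Upper ramification subgroups}

The aim of this section is the following theorem. Combined with Theorem \ref{lower} and Lemma \ref{Kisin}, it gives Theorem \ref{main}.

\begin{thm}\label{upper}
Let $\cG$ be a finite flat group scheme over $\cO$, $\psi:T\to\bQ_p/\bZ_p$ a character and $j$ a positive rational number. Then $\psi(\cG^j)=0$ if and only if $v(\psi(L))>-j/p$.
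\end{thm}

Fix a resolution (\ref{res}) and lift $\psi$ to a linear map $\tilde\psi:T_2\to p^{-n}\bZ_p$. Then $\tilde\psi(T_1)\subseteq\bZ_p$. Using the basis $\uz$ of $\bZ_p(1)$, the maps $\tilde\psi|_{T_1}$ and $p^n\tilde\psi$ define homomorphisms
\[
\chi_1:\Gamma_1\to\mu_{p^\infty},\quad\chi_2:\Gamma_2\to\mu_{p^\infty}
\]
with $\chi_2\circ f=\chi_1^{p^n}$. The characters $\chi_1|_T$ and $\psi$ have the same kernel. Let $\hat\Gamma_q$ be the formal Lie group of $\Gamma_q$, and $d$ its dimension. We view $\chi_q$ as a function on $\hat\Gamma_q$, that is, as a power series over $\cO$ with constant term $1$. By the $p^n$-th root of such a series, we mean the root over $C$ with constant term $1$. Let $D^j$ be the closed polydisc in the generic fiber of $\hat\Gamma_2$ on which all formal parameters have valuation at least $j$.

\begin{lem}\label{Kummer}
We have $\psi(\cG^j)=0$ if and only if $\chi_2^{1/p^n}$ converges on $D^j$.
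\end{lem}
\begin{proof}
The part of a tubular neighborhood which specializes to the origin is open and closed, and it depends only on the induced presentation of the algebra of the unit component $\cG^0$ as a quotient of a power series ring. Any two such presentations give the same connected components, because the tubular neighborhood for their juxtaposition is the product of either one with a closed polydisc. We use the presentation of $\cG^0$ as the kernel of $f:\hat\Gamma_1\to\hat\Gamma_2$. Its tubular neighborhood is $f^{-1}(D^j)$, a finite etale $\cG^0(\cO)$-torsor over $D^j$. Hence the connected component $Z$ of the origin is a Galois covering of $D^j$ with group $\cG^j$.

Translation by $g\in\cG^j$ multiplies the function $\chi_1|_Z$ by $\chi_1(g)$. If $\psi(\cG^j)=0$, this function descends to a $p^n$-th root of $\chi_2$ on $D^j$ with value $1$ at the origin. Conversely, let $\rho$ be such a root. Then $\chi_1/(\rho\circ f)$ takes values in $\mu_{p^n}$ on the connected space $Z$, so it equals $1$. Hence $\chi_1$ is trivial on $\cG^j$.
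\end{proof}

For $w=(w_0,w_1,\ldots)\in W(C)$ with ghost components $w^{(l)}$, put
\[
\AH(w,X)=\exp\Bigl(\sum_{l\geq0}w^{(l)}\frac{X^{p^l}}{p^l}\Bigr)=\prod_{l\geq0}\AH(1,w_lX^{p^l}).
\]
This is a homomorphism in $w$, and $\AH(w,cX)=\AH([c]w,X)$. The Artin-Hasse series $\AH(1,X)=1+X+\cdots$ has coefficients in $\bZ_p$. Looking successively at the coefficients of $X^{p^l}$, we obtain
\begin{equation}\label{integral}
\AH(w,X)\in\cO[[X]]\iff w\in W(\cO).
\end{equation}

\begin{lem}\label{curves}
For each Barsotti-Tate group $\Gamma$ over $\cO$ and each $x\in N(\Gamma)$, there is a curve $\gamma_x\in\hat\Gamma(X\cO[[X]])$, natural in $\Gamma$, with the following properties.
\begin{enumerate}
\item\label{curves-a} There exist $x_1,\ldots,x_d\in N(\Gamma)$ such that the tangent vectors of the $\gamma_{x_q}$ form a basis of $\Lie(\Gamma)$.
\item\label{curves-b} There exists $\eta\in W(\cO)^\times$ such that, for $\Gamma=\mu_{p^\infty}$ and $x=\uz\otimes\mu^{-1}b$ with $b\in A$, we have $\gamma_x=\AH(\eta\theta_\infty(b),X)$.
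\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{class} and the crystal property, the value of $\bD(\Gamma)$ on $W(\cO)\to\cO$ is
\[
P=W(\cO)\otimes_{\theta_\infty,A}N(\Gamma).
\]
Let $Q$ be the kernel of $P\to\Lie(\Gamma)$. Lau proved that $(P,Q)$ underlies a natural display, and that the formal group which Zink attaches to this display is naturally isomorphic to $\hat\Gamma$ (\cite[Proposition 2.1 and Theorem E]{Lau_sm}). Zink's formal group is given on nilpotent $\cO$-algebras $\mathcal{N}$ by a natural quotient of $\hat W(\mathcal{N})\otimes_{W(\cO)}P$, where $\hat W$ is the formal Witt group, and its tangent space is $P/Q$ (\cite[Theorem 81]{Zi}).

Define $\gamma_x$ as the limit over $l$ of the classes of $[X]\otimes x$ for $\mathcal{N}=X\cO[X]/(X^l)$. Its tangent vector is the class of $x$ in $P/Q$. Since $N(\Gamma)\to P/Q$ is surjective, (\ref{curves-a}) follows.

For $\Gamma=\mu_{p^\infty}$, the basis $\uz\otimes\mu^{-1}$ of $P$ turns the quotient map into a homomorphism $\hat W\to\hat{\mathbb{G}}_m$. By Cartier's duality between $\hat W$ and $W$, it has the form $w\mapsto\AH(\eta w,1)$ with $\eta\in W(\cO)$. This gives the formula in (\ref{curves-b}). By (\ref{curves-a}), the first component of $\eta$ is a unit. As $\cO$ is $p$-adically complete, $\eta$ is a unit.
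\end{proof}

The use of (\ref{integral}) to find radii of convergence is familiar from the theory of rank one $p$-adic differential equations (see \cite{Pu}). Combined with Lemma \ref{theta}, it gives the following.

\begin{lem}\label{radius}
Let $b\in A$ and $\eta\in W(\cO)^\times$. The $p^n$-th root of $\AH(\eta\theta_\infty(b),X)$ converges on the closed disc $v(X)\geq j$ if and only if the class $\beta$ of $p^{-n}\mu^{-1}b$ in $\CW(\Cb)$ satisfies $v(\beta)>-j$.
\end{lem}
\begin{proof}
The ring $W(C)$ is a $\bQ$-algebra. Put $w=p^{-n}\eta\theta_\infty(b)\in W(C)$, so that the root in question is $\rho=\AH(w,X)$. Since $A\cap p^nW(\Cb)=p^nA$, for a positive rational number $j'$ we have
\begin{equation}\label{ideal}
v(\beta)\geq-j'\iff[\up^{j'}]b\in\mu A+p^nA.
\end{equation}

Suppose $v(\beta)>-j$, and choose $0<j'<j$ for which (\ref{ideal}) holds. Applying $\theta_\infty$ gives $[p^{j'}]w\in W(\cO)$. By (\ref{integral}), $\rho(p^{j'}X)$ has integral coefficients. So $\rho$ converges for $v(X)>j'$.

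Conversely, suppose that $\rho$ converges on $v(X)\geq j$. We first show that it converges on a larger disc. The series $h=\rho^{p^n}$ lies in $1+X\cO[[X]]$. A sufficiently long truncation $\rho_0$ of $\rho$ is a polynomial such that $\rho_0^{p^n}/h-1$ has valuation greater than $n+1$ everywhere on $v(X)\geq j$. This function is analytic on the open unit disc. By the continuity of Gauss norms, the same estimate holds on $v(X)\geq j''$ for some rational $j''$ with $0<j''<j$. There the binomial series for $(\rho_0^{p^n}/h)^{-1/p^n}$ converges, and hence so does $\rho$.

On this larger disc $\rho$ has absolute value one, since $h$ does. Thus $\rho(p^{j''}X)\in\cO[[X]]$, and (\ref{integral}) gives $\eta^{-1}[p^{j''}]w\in W(\cO)$. Choose $j'$ with $j''<j'<j$. By Lemma \ref{theta}, we can write $\eta^{-1}[p^{j'}]w=\theta_\infty(b')$ with $b'\in A$. Then $[\up^{j'}]b-p^nb'$ lies in the kernel $\mu A$ of $\theta_\infty$. By (\ref{ideal}), we conclude $v(\beta)\geq-j'>-j$.
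\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $x\in N(\Gamma_2)$. Its image under $\chi_2$ is $\uz\otimes\mu^{-1}b$ with $b=\mu p^n\tilde\psi(x)\in A$. By Lemma \ref{curves}, we have
\[
\chi_2\circ\gamma_x=\AH(\eta\theta_\infty(b),X).
\]
The class of $p^{-n}\mu^{-1}b$ in $\CW(\Cb)$ is $\psi(\bar x)$, where $\bar x$ is the image of $x$ under the surjection $N(\Gamma_2)\to\varphi(L)$. By Lemma \ref{radius}, the series $(\chi_2\circ\gamma_x)^{1/p^n}$ converges on $v(X)\geq j$ for every $x$ if and only if
\[
pv(\psi(L))=v(\psi(\varphi(L)))>-j.
\]

In view of Lemma \ref{Kummer}, it remains to see that this convergence for every $x$ is equivalent to the convergence of $\chi_2^{1/p^n}$ on $D^j$. One implication holds because $\gamma_x$ maps the disc $v(X)\geq j$ into $D^j$. For the other, take $x_1,\ldots,x_d$ as in Lemma \ref{curves} (\ref{curves-a}). Then $(X_1,\ldots,X_d)\mapsto\sum_q\gamma_{x_q}(X_q)$ defines formal parameters of $\hat\Gamma_2$, in which
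\[
\chi_2^{1/p^n}=\prod_{q=1}^d(\chi_2\circ\gamma_{x_q})(X_q)^{1/p^n}.
\]
If each factor converges on $v(X_q)\geq j$, then the product converges on $D^j$.
\end{proof}

\begin{rmk}\label{nodual}
Let $\cD$ be a generically etale finite flat group scheme of order $p$ over a complete valuation ring of height one, with algebraically closed fraction field and residue characteristic $p$. By \cite{OT}, it is defined by an equation $X^p=cX$, and $\deg(\cD)=v(c)$. From this equation we read off
\begin{equation}\label{orderp}
\cD_i\neq0\iff i\leq\frac{\deg(\cD)}{p-1},\qquad
\cD^j\neq0\iff j\leq\frac{p\deg(\cD)}{p-1}.
\end{equation}
Now take such a $\cD$ over $\cO$ of degree $1-\delta$, where $0<\delta\leq(p-1)/p$, and a nonzero homomorphism $\cD\to\mu_p$. Define $\cG$ by $\cG^\vee=\mu_{p^2}\times_{\mu_p}\cD$. The lower filtration of $\cG^\vee$ is induced from $\mu_{p^2}\times\cD$, and it coincides with that of $\mu_{p^2}$ for every such $\delta$. On the other hand $\cG^0=\cD^\vee$, so the upper filtration of $\cG$ jumps at $p\delta/(p-1)$. Thus the lower filtration of $\cG^\vee$ does not determine the upper filtration of $\cG$.
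\end{rmk}

\section{Application to the ramification correspondence}

In this section, we prove Theorems \ref{tube}, \ref{corr} and \ref{sharp}. The first two are proved for any $\cG$ over $\cO$, with $M$ in place of $\SGm$ and with $\cH$ defined over $R$. Lemma \ref{Kisin} and a descent argument then give the statements over $\okey$.

We first extend the notation $\CW$. For any $R$-algebra $B$, let $\CW(B)$ be the group of unipotent Witt covectors $(\ldots,0,c_n,\ldots,c_1)$, the union of the groups $\CW_n(B)=W_n(B)$. The ring $A$ acts on $\CW_n(B)$ through $\varphi^{1-n}$. The operator $\varphi$ raises the coordinates $c_l$ to the $p$-th power, the operator $V$ deletes $c_1$, and $\varphi V=V\varphi=p$. For perfect $B$, the map
\begin{equation}\label{coord}
(\ldots,c_2,c_1)\mapsto\sum_{l\geq1}p^{-l}[c_l^{p^{l-1}}]
\end{equation}
identifies this $A$-module with $W(B)[1/p]/W(B)$, and $V$ with $p\varphi^{-1}$.

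Fix $j$ and put $a=\up^j$. Let $m_1,\ldots,m_r$ generate $M$, and let $X^j\subseteq\CW_n(R)^r$ be the set of $x=(x_q)$ such that $m_q\mapsto x_q$ defines an $A$-linear map
\[
\bar x:M\to\CW(R)/[a]\CW(R)
\]
commuting with $\varphi$. By (\ref{coord}), a covector lies in $[a]\CW(R)$ if and only if $v(c_l)\geq j/p^{l-1}$ for all $l$. (These are the weights in the filtration of Brylinski and Kato on Witt vectors; see \cite{Kato}.) Since $M$ is finitely presented, $X^j$ is an affinoid subgroup of the polydisc. It contains $T$ through $g\mapsto(g(m_q))_q$.

We will use maps from a reduced affinoid $Y$ over $\Cb$ to such tubular neighborhoods whose coordinates are $p$-power roots of analytic functions. Such a map sends each connected component into a connected component. Indeed, for large $l$ it is a morphism from the affinoid with algebra $\cO(Y)^{1/p^l}$, which has the same points and the same components as $Y$.

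\begin{lem}\label{outer}
If $g\in T$ lies on the connected component of zero in $X^j$, then $g\in\cG^j$.
\end{lem}
\begin{proof}
Let $\psi$ be a character with $\psi(\cG^j)=0$. By Theorem \ref{upper} and (\ref{dual}), there is a nonzero $b\in R$ with $v(b)<j/p$ such that $m=[b]\psi$ lies in $M$. Write $m=\sum_q\lambda_qm_q$ and define a morphism on $X^j$ by
\[
\sigma(x)=[b]^{-1}\sum_q\lambda_qx_q\in\CW_n(\Cb).
\]
It agrees with $\psi$ on $T$. Applying $\bar x$ to the relation $\varphi(m)=[b^{p-1}]m$, we find
\[
v(\varphi(\sigma(x))-\sigma(x))\geq j-pv(b)>0.
\]
This forces $v(\sigma(x))\geq0$, and the reduction of $\sigma(x)$ modulo the maximal ideal of $R$ is fixed by $\varphi$. So the coordinates of $\sigma$ are analytic functions bounded by one whose reductions take values in $\bF_p$. These reductions are constant on connected components. Hence $\psi(g)=\psi(0)=0$ for every such $\psi$.
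\end{proof}

To connect the points of $\cG^j$ to zero, we use Artin-Schreier-Witt curves.

\begin{lem}\label{ASW}
Let $B$ be the perfect closure of the Tate algebra $\Cb\langle y\rangle$, and let $\beta\in\CW(\Cb)$. If $\varphi(\sigma)-\sigma=[y]\beta$ for some $\sigma\in\CW(B)$, then $v(\beta)>0$.
\end{lem}
\begin{proof}
Write $\beta=\sum_lp^{-l}[\beta_l]$ and suppose $v(\beta)\leq0$. If $v(\beta_l)>0$, the series $\sum_{t\geq0}[\beta_ly]^{p^t}$ converges in $W_l(\Cb\langle y\rangle)$, so $p^{-l}[\beta_ly]$ is in the image of $\varphi-1$. After removing these terms, we may assume $v(\beta_l)\leq0$ for the largest $l$ with $\beta_l\neq0$. Then $p^l\sigma$ is fixed by $\varphi$ and lies in $\bQ_p/\bZ_p$. Subtracting an element of $\bQ_p/\bZ_p$ from $\sigma$, we may assume $p^l\sigma=0$.

The coefficient $\sigma_l\in B$ of $p^{-l}$ in $\sigma$ now satisfies $\sigma_l^p-\sigma_l=\beta_ly$. The coefficient of $y^{p^t}$ in $\sigma_l$ vanishes for $t\ll0$. By the equation, it vanishes for all $t<0$ and equals $(-\beta_l)^{p^t}$ for $t\geq0$. These coefficients do not tend to zero, a contradiction.
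\end{proof}

For $z\in L$, consider the curve
\[
Y_z=\{(y,s)\in R\times(T\otimes W(\Cb))\mid\varphi(s)-s=[ay]\varphi(z)\}.
\]
Decomposing $T$ into cyclic groups exhibits $Y_z$ as a fiber product of Artin-Schreier-Witt coverings. So it is a finite etale $T$-torsor over the closed unit disc, with fiber $T$ at $y=0$. Let $T_z$ be the subgroup of those $g\in T$ for which $(0,g)$ lies on the connected component of $(0,0)$. For $(y,s)\in Y_z$ and $m\in M$, evaluating the equation at $\varphi(m)$ gives
\begin{equation}\label{seq}
s(\varphi m)=\varphi(s(m))-[ay]\varphi(z(m)).
\end{equation}
Hence $\nu=v(s(M))$ satisfies $p\nu\geq\min\{\nu,0\}$. Thus $\nu\geq0$, that is, $s\in L$.

\begin{lem}\label{inner}
We have $\cG^j\subseteq\sum_{z\in L}T_z$.
\end{lem}
\begin{proof}
Let $\psi$ be a character which kills every $T_z$. The component of $(0,0)$ in $Y_z$ is Galois over the disc with group $T_z$, and $\psi(s)$ is invariant under this group. So $\psi(s)$ descends to a solution of
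\[
\varphi(\sigma)-\sigma=[y][a]\varphi(\psi(z))
\]
as in Lemma \ref{ASW}. Therefore $j+pv(\psi(z))>0$ for every $z\in L$, and Theorem \ref{upper} gives $\psi(\cG^j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
By (\ref{seq}), the map $(y,s)\mapsto(s(m_q))_q$ sends $Y_z$ to $X^j$, and on the fiber at $y=0$ it is the inclusion of $T$. So every $T_z$ lies on the component of zero. By Lemmas \ref{outer} and \ref{inner}, the kernel of $T\to\pi_0(X^j)$ is $\cG^j$.

For the surjectivity, let $x\in X^j$. The resolution $M=L_1^*/L_2^*$ and the equality $L_1[1/p]=L_2[1/p]$ show $\mathrm{Ext}^1_A(M,\CW(R))=0$. Since $[a]\CW(R)\simeq\CW(R)$, the map $\bar x$ lifts to some $s\in L$. The disc
\[
y\mapsto\bigl(s(m_q)+[y](x_q-s(m_q))\bigr)_q
\]
joins $x$ to $(s(m_q))_q$ inside $X^j$. As $\bar x$ commutes with $\varphi$, the element $\varphi(s)-s$ maps $\varphi(M)$ into $[a]\CW(R)$. By (\ref{dual}), it equals $[a]\varphi(z)$ for some $z\in L$. Thus $(1,s)\in Y_z$. Every component of $Y_z$ meets the fiber at $y=0$, so the component of $x$ meets $T$.
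\end{proof}

Next we construct $\cH$. The construction is the classical one of a unipotent group from its Dieudonn\'e module (\cite{Fo}, and \cite{Be} over perfect valuation rings). We include a proof of the fact that we need. Let $P$ be a finitely generated $A$-submodule of $\Hom(T,\CW(R))$ stable under $\varphi$ and $V$. For an $R$-algebra $B$, let $\cH_P(B)$ be the group of $A$-linear maps $P\to\CW(B)$ commuting with $\varphi$ and $V$.

\begin{lem}\label{flat}
The functor $\cH_P$ is a finite flat group scheme over $R$ of order $p^\lambda$, where $\lambda$ is the length of the $W(\Cb)$-module $P[1/[\up]]$.
\end{lem}
\begin{proof}
We argue by induction on an integer $t$ with $p^tP=0$, the case $t=0$ being trivial. Let $P'$ be the kernel of $p^{t-1}$ on $P$. It is stable under $\varphi$, and $VP\subseteq P'$. The $R$-module $P/P'\simeq p^{t-1}P$ is finitely generated and torsion free, hence free, say of rank $h$. In particular $P'$ is finitely generated. Choose $f_1,\ldots,f_h\in P$ lifting a basis of $P/P'$.

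Let $x'\in\cH_{P'}(B)$. An extension $x$ of $x'$ must satisfy $Vx(f_q)=x'(Vf_q)$. This prescribes all the coordinates of $x(f_q)$ except the last one, which we call $X_q$. For any choice of the $X_q$, applying $\varphi$ gives $px(f_q)=x'(pf_q)$. Hence $x$ is a well-defined linear map on $P$, and it commutes with $V$. The covector $\varphi(x(f_q))-x(\varphi f_q)$ is then killed by $V$, so its vanishing is a single equation. This equation has the form
\[
X_q^p=\sum_{q'}\alpha_{q,q'}X_{q'}+\alpha_q,
\]
where $\alpha_{q,q'}\in R$ and $\alpha_q$ is a regular function on $\cH_{P'}$. Therefore $\cH_P$ is finite and free of rank $p^h$ over $\cH_{P'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
Put $P=\sum_{l=0}^{n-1}V^lM$ and $\cH=\cH_P$. This is functorial in $\cG$. By Lemma \ref{flat}, the order of $\cH$ is that of $T$. The evaluation map $T\to\cH(R)$ is injective, so it is bijective and $\cH$ is generically etale. Evaluation at $r'$ generators of $P$ embeds $\cH$ in the affine space $\CW_{n'}^{r'}$, for any $n'\geq n$.

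We prove (\ref{corr-low}). The covectors whose coordinates lie in $\up^iR$ form an $A$-submodule of $\CW(R)$ stable under $V$. So $g\in\cH_i$ if and only if $g(M)$ is contained in this submodule. By (\ref{coord}) and the last assertion of Lemma \ref{vp}, this is equivalent to $v(g)\geq i$. Theorem \ref{lower} gives $\cH_i=\cG_i$.

For (\ref{corr-up}), complete $m_1,\ldots,m_r$ to a system of generators of $P$. Covectors with coordinates in $aR$ belong to $[a]\CW(R)$. Hence the projection to the first $r$ factors maps the $j$-th tubular neighborhood of $\cH$ to $X^j$, and Lemma \ref{outer} gives $\cH^j\subseteq\cG^j$.

Now suppose $p\,\omega_\cG=0$. By Lemma \ref{omega}, $M$ is stable under $V$ and $P=M$. By Lemma \ref{inner}, it suffices to map each $Y_z$ to the $j$-th tubular neighborhood of $\cH$, in such a way that $(0,g)$ goes to $g$. For this we add a correction term to $s$. By (\ref{coord}), we have
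\[
\CW(R/aR)=A[1/p]/A',\quad A'=A+\sum_{l\geq1}p^{-l}[a]^{p^{l-1}}A.
\]
Multiplication by an element of $A'$ is thus a well-defined map $\CW(R)\to\CW(R/aR)$. For $(y,s)\in Y_z$, put $\lambda_l=p^{-l}[ay]^{p^{l-1}}\in A'$ and define an $A$-linear map $s':M\to\CW(R/aR)$ by
\[
s'(m)=\sum_{l\geq1}\lambda_l\,\varphi^l(z(V^lm)).
\]
The terms with $l\geq n$ vanish. The relations
\[
p\lambda_1=[ay],\quad p\lambda_{l+1}=\varphi(\lambda_l)
\]
and their images under $\varphi^{-1}$ give
\begin{align*}
s'(\varphi m)&=\varphi(s'(m))+[ay]\varphi(z(m)),\\
V(s'(m))&=s'(Vm)+[ay]^{1/p}z(Vm).
\end{align*}
On the other hand, replacing $m$ by $Vm$ in (\ref{seq}) and applying $\varphi^{-1}$, we obtain
\[
V(s(m))=s(Vm)-[ay]^{1/p}z(Vm).
\]
These three equations and (\ref{seq}) show that $s+s'$ commutes with $\varphi$ and $V$. So it is a point of $\cH(R/aR)$.

Choose once and for all representatives in $p^{-n}A$ of the elements $\varphi^l(z(V^lm_q))$ for $1\leq l<n$. The formula for $s+s'$ then lifts this point to $\CW_{2n}(R)^r$, and the coordinates of the lift are $p$-power roots of analytic functions on $Y_z$. We obtain a map from $Y_z$ to the $j$-th tubular neighborhood of $\cH\subseteq\CW_{2n}^r$. It sends $(0,g)$ to $g$, since all the $\lambda_l$ vanish at $y=0$. Hence $T_z\subseteq\cH^j$, and $\cH^j=\cG^j$.

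Finally, suppose that $\cG$ is defined over $\okey$. Take the $m_q$ in $\SGm$, and embed $\cH$ in a power of $\CW_n$ by the generators $V^lm_q$. Then $\cH$ is the scheme-theoretic closure of $T$. The points of $T$ are solutions of the etale $\varphi$-module $\SGm[1/u]$, so their coordinates are algebraic over $k((u))$. They are permuted by $G_{K_\infty}$, which is the absolute Galois group of $k((u))^\perf$. Thus $T$ defines a finite etale subgroup scheme over this perfect field. Its closure over $k[[u]]^\perf$ is a finite flat model of $\cH$, because closure commutes with flat base change. Galois equivariant morphisms descend to these models, so the construction remains functorial. If $p$ kills $\cG$, then $V=0$ on $M$, and $\cH(B)=\Hom_{\SG,\varphi}(\SGm,B)$ is the functor of points of $\cH(\SGm)$.
\end{proof}

To prove Theorem \ref{sharp}, we use a constraint which the Verschiebung imposes on the two filtrations in characteristic $p$.

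\begin{lem}\label{obstruction}
Let $\cH$ be a generically etale finite flat group scheme over a complete valuation ring of height one and characteristic $p$, whose group of geometric generic points is cyclic of order $p^2$. If $\cH^j$ is the whole group, then $\cH_j\neq0$.
\end{lem}
\begin{proof}
We may assume that the fraction field is algebraically closed. Let $\cH'$ be the closure of the subgroup of order $p$ and put $\cH''=\cH/\cH'$. The Frobenius $\cH\to\cH^{(p)}$ is a generic isomorphism, and its composite with the Verschiebung is the multiplication by $p$. So on the generic fiber the Verschiebung has kernel $(\cH')^{(p)}$ and image $\cH'$. By flatness it induces a generic isomorphism $(\cH'')^{(p)}\to\cH'$. The functoriality of the lower filtration and (\ref{orderp}) give $\deg(\cH')\geq p\deg(\cH'')$.

If $\cH^j$ is the whole group, then $(\cH'')^j\neq0$ by functoriality. By (\ref{orderp}),
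\[
j\leq\frac{p\deg(\cH'')}{p-1}\leq\frac{\deg(\cH')}{p-1},
\]
and hence $\cH'_j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $w=(2-\delta)/(p+1)$, so that $0<w<1/(p+1)$. The Hasse invariant has simple zeros on a modular curve, so for a suitable $K$ there is an elliptic curve over $\okey$ with Hodge height $w$. By \cite[Theorem 1.1 (a), (d), (e)]{Ha_can}, it has canonical subgroups $\cC_1\subseteq\cC_2$ with
\[
\cC_2(\cO)\simeq\bZ/p^2\bZ,\quad\deg(\cC_1)=1-w,\quad\deg(\cC_2)=2-(p+1)w=\delta.
\]
Put $\cG=\cC_2$. The module $\omega_\cG$ is cyclic, so $\omega_\cG\otimes\cO\simeq\cO/p^\delta\cO$. The quotient $\cG/\cC_1$ has degree $1-pw$.

Put $j=p(1-pw)/(p-1)$. By (\ref{orderp}), we have $(\cG/\cC_1)^j\neq0$. The map $\cG^j\to(\cG/\cC_1)^j$ is surjective: this follows from Theorem \ref{upper}, as the resolution $\Gamma_1/\cC_1\to\Gamma_2$ shows that $L(\cG)\to L(\cG/\cC_1)$ is surjective. Since $T$ is cyclic, we obtain $\cG^j=T$. On the other hand, $w<1/(p+1)$ implies $j>(1-w)/(p-1)$. So $(\cC_1)_j=0$, and therefore $\cG_j=0$. By Lemma \ref{obstruction}, no $\cH$ in characteristic $p$ has both of these properties.
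\end{proof}

\end{document}
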